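\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{runin}{9pt}{9pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kah}{Kah}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{center}
{\Large\bf Contraction loci on low-dimensional manifolds\\[1mm]
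of K3$^{[n]}$ type via classical morphisms}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Amerik and Verbitsky determined the MBM classes and their contraction
loci on hyperk\"ahler manifolds of K3$^{[2]}$ and K3$^{[3]}$ type. We
give a simpler proof. One lattice computation leaves three,
respectively five, possible monodromy orbits. Each is realized by a
classical construction in which the contracted locus is visible at
once, and a lifting of vector fields carries the description to all
deformations. No enumeration of rational curves, no flops and no
stratification theory are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A wall of the K\"ahler cone of a K3 surface comes from a single smooth
rational curve. On an irreducible holomorphic symplectic (IHS)
manifold of higher dimension the walls still come from rational
curves, but the curves move, and sweep out the exceptional set of a
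birational contraction. One wants to know which homology classes and
which exceptional sets occur.

For manifolds of K3$^{[n]}$ type the question was raised by Hassett
and Tschinkel \cite{HT1,HT3}. Bayer and Macr\`\i\ \cite{BM} found the
walls for moduli spaces of sheaves by means of Bridgeland stability,
and their answer was extended to the whole deformation class in
\cite{BHT,Mo}. The tables of loci in \cite{HT4}, and the study of
exceptional divisors of fourfolds in \cite{vGK}, rest on that theory.

Amerik and Verbitsky \cite{AV} found an approach without stability
conditions. They show that for $n\le5$ a manifold with an extremal
class deforms to the Hilbert scheme of a non-projective K3 surface.
For $n=2,3$ they then list the rational curves on such Hilbert schemes
and return to the original manifold by a diffeomorphism, obtained from
Thom--Mather theory. The curves they find need not be extremal on the
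Hilbert scheme, so that the actual contraction locus may appear only
after flops. Vikulova \cite{Vi} extended the classification of the
classes by this method to every $n$.

This note reproves the results of \cite{AV} (Theorems 5.1, 5.2, 5.5
and Corollary 5.7 there). The idea is to count the monodromy orbits
first, and then to choose a convenient representative of each. The
count needs only K3 surfaces with no curves at all. It leaves eight
orbits in dimensions four and six together. Five of them are realized
by the morphism from the Gieseker to the Uhlenbeck moduli space, two
by the map sending a finite subscheme to its linear span, and the last
by a theta divisor. In all these examples the class is already
extremal. Finally, the contraction is locally a holomorphic product in
families, so one example settles an entire orbit. Unlike a
diffeomorphism, this also controls the complex structure on the base
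of the locus.

We share with \cite{AV} the general inputs: the Torelli theorem, the
monodromy group, the deformation invariance of MBM classes, and the
theorems of Bakker and Lehn \cite{BL} (which use ergodicity). In
addition we use standard facts about stable sheaves on K3 surfaces,
and an extension theorem for differential forms which is already an
ingredient of \cite{BL}.

Several ideas are borrowed. The normal form of Section \ref{s:mon} is
a version of the last computation in \cite{AV}. Both it and the bound
that follows it are contained in \cite[Theorem 1.7]{Vi}; we include
the short proofs. Finding one example in each orbit is Markman's
strategy for exceptional divisors \cite{Ma2}, and it is used for
extremal rays in \cite{HT4}. The examples themselves are classical;
see \cite{HT3,Ma2,BM} for related uses. The deduction of triviality
statements from \cite{BL} is due, in the real analytic category, to
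\cite{AV2}, and the lifting of vector fields to crepant resolutions is
a known device, used for instance by Kaledin. What we add is the short
and complete determination of the loci that results from combining
these.

One phrase of \cite[Corollary 5.7(c)]{AV} has to be interpreted. The
``Hilbert square'' appearing there as the base of a locus means a
manifold of K3$^{[2]}$ type, as it does in \cite{HT4}. The literal
reading holds in our example, but fails on a very general deformation
(Remark \ref{r:literal}).

\section{Hyperk\"ahler manifolds and extremal classes}

\subsection{The lattice}

Throughout, $M$ is an IHS manifold of K3$^{[n]}$ type, not necessarily
projective, $n\ge2$ and $t=2n-2$. The Beauville--Bogomolov--Fujiki
form is written $q(a)=a\cdot a$. It identifies $H_2(M,\Z)$ with the
dual lattice of $H^2(M,\Z)$, inside $H^2(M,\Q)$. For a K3 surface $S$
there are orthogonal decompositions \cite{Be}
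\[
H^2(S^{[n]},\Z)=H^2(S,\Z)\oplus\Z e,\qquad
H_2(S^{[n]},\Z)=H^2(S,\Z)\oplus\Z\delta ,
\]
with $\delta=e/t$ and $q(\delta)=-1/t$. Here $2e$ is the class of the
exceptional divisor $E$ of the Hilbert--Chow morphism, and $\delta$ is
the class of a general fibre of $E$.

\subsection{MBM classes}

Let $\Pos(M)$ be the component of $\{q>0\}\subset H^{1,1}(M,\R)$
containing the K\"ahler cone $\Kah(M)$.

\begin{definition}
A primitive class $\alpha\in H_2(M,\Z)$ of type $(1,1)$ with
$q(\alpha)<0$ is {\bf extremal} if it is positive on $\Kah(M)$ and
$\alpha^\perp$ contains a wall, that is, a face of codimension one, of
$\Kah(M)$. Its {\bf locus} $Z\subset M$ is the union of all curves
with class proportional to $\alpha$. A primitive class is {\bf MBM} if
it becomes extremal on some deformation of $M$.
\end{definition}

\begin{theorem}[Huybrechts, Boucksom \cite{Bo}; Amerik--Verbitsky
\cite{AV1}]\label{t:cone}
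A class in $\Pos(M)$ is K\"ahler if and only if it is positive on
every rational curve. Inside $\Pos(M)$ the K\"ahler cone is locally
polyhedral, with walls orthogonal to rational curves. It is one of the
chambers cut out in $\Pos(M)$ by the hyperplanes orthogonal to MBM
classes of type $(1,1)$.
\end{theorem}

\begin{remark}\label{r:nef}
Let $M$ be projective and $\lambda$ a big and nef class. Suppose that
there are curves orthogonal to $\lambda$, and that their classes are
all positive multiples of one primitive class $\alpha$. Then $\alpha$
is extremal, and $Z$ is the union of these curves. Indeed,
$\lambda\in\Pos(M)$ lies on some wall, which can only be
$\alpha^\perp$. This applies when a generically finite morphism to a
projective variety contracts just one ray of curve classes.
\end{remark}

\section{Teichm\"uller spaces and monodromy}

Let $\Teich$ be the component of the Teichm\"uller space containing
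$M$. The cohomology lattices of its points are identified with one
another, and we may change the identification at a given manifold by
any monodromy operator. The global Torelli theorem \cite{Ve,Ma1} says
that the period map is a surjective local isomorphism, and that the
points with a given period correspond bijectively to the chambers of
Theorem \ref{t:cone}.

For an MBM class $\alpha$, let
\[
\Teich_\alpha\supset\Teich_\alpha^+\supset\Teich_\alpha^{\min}
\]
be the subsets where $\alpha$ is of type $(1,1)$, is moreover positive
on the K\"ahler cone, and is extremal. The last two are connected (cf.\
\cite[\S5]{Ma2}). Indeed, the points of $\Teich^+_\alpha$ with Picard
number one form a dense subset of both. By the Torelli theorem, this
subset is the complement of countably many hypersurfaces in the
connected period domain of $\alpha^\perp$.

The monodromy group consists of the orientation-preserving isometries
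which act by $\pm1$ on $H_2(M,\Z)/H^2(M,\Z)$ \cite[Lemma 9.2]{Ma1}.
Eichler's criterion \cite[Proposition 3.3]{GHS} therefore takes the
following form.

\begin{theorem}\label{t:eichler}
Two primitive classes $\alpha,\alpha'\in H_2(M,\Z)$ are conjugate
under monodromy if and only if $q(\alpha)=q(\alpha')$ and
$\alpha\equiv\pm\alpha'$ modulo $H^2(M,\Z)$.
\end{theorem}

\section{Contractions and their deformations}

\subsection{Birational contractions}

\begin{theorem}[{Bakker--Lehn \cite[Theorems 1.1 and 1.4]{BL}; see
also \cite{AV2}}]\label{t:BL}
Let $\alpha$ be extremal on $M$. There is a bimeromorphic morphism
$\varphi\colon M\to Y$ onto a normal compact K\"ahler space which
contracts exactly the curves with class proportional to $\alpha$. Let
$\mathcal M\to U$ be the universal family over a small polydisc around
$M$ in $\Teich_\alpha$. Then $\varphi$ extends to a morphism
$\Phi\colon\mathcal M\to\mathcal Y$ of proper families over $U$, where
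$\mathcal Y$ is {\bf locally trivial}: it is covered by open sets
isomorphic over $U$ to $V\times U$, with $V\subset Y$ open.
\end{theorem}

The nearby fibres $Y_u$ are again K\"ahler, with
$H^2(Y_u,\R)=\alpha^\perp$. So $U\subset\Teich^{\min}_\alpha$, and
$\Phi_u$ is the contraction of $\alpha$ on $M_u$.

\subsection{Invariance of the loci}

\begin{lemma}\label{l:product}
Over each of the sets $V\times U$, the morphism $\Phi$ is isomorphic
to $\varphi\times\mathrm{id}\colon\varphi^{-1}(V)\times U\to V\times U$.
\end{lemma}

\begin{proof}
The coordinate vector fields $\partial/\partial u_i$ of $V\times U$
lift to the open set where $\Phi$ is an isomorphism. Its complement in
$V\times U$ has codimension at least two. A holomorphic volume form on
$\mathcal M$ identifies vector fields with forms of degree
$\dim\mathcal M-1$. Now $V\times U$ has a crepant resolution, hence
rational singularities, and on such a space every holomorphic form on
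the regular part extends to any resolution \cite[Corollary 1.8]{KS}.
So the lifts extend to $\Phi^{-1}(V\times U)$. Since $\Phi$ is proper,
their flows give the product structure.
\end{proof}

We write $Z^\nu$ for the normalization of $Z$, and $B$ for the
normalization of $\varphi(Z)$. The space $B$ is K\"ahler, being finite
over $Y$. Bundles are locally trivial in the analytic topology.

\begin{corollary}\label{c:transport}
Suppose that, at one point of $\Teich^{\min}_\alpha$, the locus $Z$ is
irreducible, $B$ is smooth, and $Z^\nu\to B$ is a $\PP^r$-bundle whose
lines have class $\alpha$. Then this holds at every point, and the
manifolds $B$ are deformation equivalent. If $Z$ is smooth at one
point, it is smooth at all of them. The same is true if $Z^\nu\to B$
is only required to be a bundle over a dense Zariski open subset.
\end{corollary}

\begin{proof}
By Lemma \ref{l:product}, the spaces $Z_u$, $Z_u^\nu$ and $B_u$ form
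proper locally trivial families over $U$. In particular the number of
connected components of $Z^\nu_u$ is constant. The other properties
are local over $Y_u$, so by the lemma they hold for all $u\in U$ or
for none. It remains to recall that $\Teich_\alpha^{\min}$ is
connected.
\end{proof}

If one $B$ is a product of two K3 surfaces, then all are. They are
simply connected K\"ahler fourfolds with $c_1=0$ and $h^{2,0}=2$, so
this follows from the decomposition theorem \cite{Be}.

\section{MBM loci in low dimension}

\begin{theorem}\label{t:main}
For $n=2$ and $n=3$, the monodromy orbits of MBM classes are given by
the rows of the following table, where $k$ is the least positive
integer with $k\alpha\in H^2(M,\Z)$.
\[
\begin{array}{c|c|c|c|l}
n&q(\alpha)&k&r&B\\ \hline
2&-5/2&2&2&\text{a point}\\
2&-2&1&1&\text{a K3 surface}\\
2&-1/2&2&1&\text{a K3 surface}\\ \hline
3&-3&2&3&\text{a point}\\
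3&-9/4&4&2&\text{a K3 surface}\\
3&-2&1&1&\text{a fourfold of K3$^{[2]}$ type}\\
3&-1&2&1&\text{a product of two K3 surfaces}\\
3&-1/4&4&1&\text{a product of two K3 surfaces}
\end{array}
\]
Whenever $\alpha$ is extremal, $Z$ is irreducible and $Z^\nu\to B$ is
a $\PP^r$-bundle whose lines have class $\alpha$ (in the last row,
over a dense Zariski open subset of $B$). In the first four rows
$Z=Z^\nu$.
\end{theorem}

\begin{theorem}\label{t:defo}
Let $\alpha$ be extremal on $M$, and $n\le5$. Then $M$ deforms within
$\Teich_\alpha^+$ to $S^{[n]}$, where $S$ is a non-projective K3
surface with $\Pic S=\Z x$. For $n=2$ one can take $q(x)<0$, so that
one of the following holds, $C\subset S$ being a smooth rational
curve:
\begin{description}
\item[(a)] $Z$ deforms to the plane $C^{[2]}$, and $\alpha$ is the
class of a line;
\item[(b)] $Z$ degenerates to the ruled divisor $Z_C$ of subschemes
meeting $C$, and $\alpha$ is the class of the ruling;
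\item[(c)] $Z$ deforms to $E$, and $\alpha=\delta$.
\end{description}
\end{theorem}

Theorem \ref{t:defo} and the following count are proved in Section
\ref{s:mon}.

\begin{proposition}\label{p:count}
For $n=2,3$, the pair $(q(\alpha),k)$ of an MBM class appears in the
table, and $q(\alpha)$ determines the orbit of $\alpha$.
\end{proposition}

By Proposition \ref{p:count} and Corollary \ref{c:transport}, to prove
Theorem \ref{t:main} it is enough to give one example for each row.

\subsection{The Uhlenbeck morphism}

Let $S$ be a K3 surface with $\Pic S=\Z h$, where $h$ is ample and
$h^2=t$. For $v=(\rho,h,s)$ with $\rho\ge0$, let $M(v)$ be the moduli
space of stable sheaves with Mukai vector $v$. We have
$v^2=t-2\rho s$. Since $h$ generates $\Pic S$, semistable sheaves are
stable, and slope stable if $\rho>0$. We use two standard facts.

\begin{itemize}
\item The space $M(v)$ is empty if $v^2<-2$, a point if $v^2=-2$, and
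a K3 surface if $v^2=0$. If $v^2=t$, it is projective of K3$^{[n]}$
type, and the Mukai homomorphism $\theta\colon v^\perp\to
H^2(M(v),\Z)$ is a Hodge isometry \cite{Mu,OG,Yo}.
\item For $\rho>0$ there is a morphism from $M(v)$ to a projective
variety, the Uhlenbeck space. Two sheaves $F$ have the same image if
and only if they have the same double dual $F^{**}$ and the same
zero-cycle $[F^{**}/F]$ (\cite{Li}, \cite[Theorem 8.2.11]{HL}).
\end{itemize}

Take $v=(\rho,h,0)$ with $1\le\rho\le n\le3$.

For $\rho=1$ this is the Hilbert--Chow morphism of $S^{[n]}$, so
$\alpha=\delta$ and $Z=E$. If $n=2$, then $E=\PP(T_S)$. If $n=3$, the
image $\{2y+z\}$ of $E$ has normalization $S\times S$, and $E$ is a
$\PP^1$-bundle where $y\ne z$. These are the rows with
$q(\alpha)=-1/2$ and $-1/4$.

Let $\rho\ge2$. A stable sheaf with vector $(\rho,h,s)$ has
$\rho s\le n$, hence $s\le1$. Taking the double dual increases $s$ by
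the length of $F^{**}/F$. So all sheaves in $N=M(\rho,h,1)$ are
locally free, and the sheaves in $M(v)$ which are not locally free are
exactly the kernels
\[
0\to F\to G\to\CC_y\to0,\qquad y\in S,\ G\in N .
\]
They are parametrized bijectively by a $\PP^{\rho-1}$-bundle $P$ over
$S\times N$. The fibres of $P$ are precisely the positive-dimensional
fibres of the Uhlenbeck morphism.

Along a line in such a fibre, the family of sheaves is the kernel of
$G\boxtimes\cO\to\CC_y\boxtimes\cO(1)$. So $\theta(u)$ has degree
$\pm\operatorname{rk}u$ on the line. In other words, the class
$\alpha$ of the line is, up to sign, the orthogonal projection of
$(0,0,1)$ to $v^\perp$. It is primitive because $(1,0,0)\in v^\perp$,
and
\[
q(\alpha)=-\rho^2/t .
\]
By Remark \ref{r:nef} it is extremal, with $Z^\nu=P$ and
$B=S\times N$. Here $N$ is a point if $\rho=n$, and a K3 surface if
$(n,\rho)=(3,2)$. We obtain the rows $(n,q(\alpha))=(2,-2)$,
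$(3,-9/4)$ and $(3,-1)$.

When $N$ is a point, $P\to M(v)$ is an embedding, so that $Z=Z^\nu$.
Indeed, its differential is the connecting map
$\Hom(F,\CC_y)\to\Ext^1(F,F)$, which is injective because
$\Hom(F,F)=\Hom(F,G)=\CC$.

\subsection{The linear span}\label{s:span}

Let $S\subset\PP^{2n-1}$ be a quartic containing a line $C$ if $n=2$,
and an intersection of three quadrics containing a conic $C$ if $n=3$.
We choose it with $\Pic S=\Z h\oplus\Z C$, where $h$ is the hyperplane
class; such surfaces exist by the surjectivity of the period map and
\cite{SD}. In this lattice $C$ is the only class of square $-2$ and
degree $n-1$. For $n=3$ all degrees are even, so $S$ contains no line.
Being cut out by quadrics, it then has no trisecant line either. In
both cases the linear span is therefore a morphism
\[
S^{[n]}\to\Gr(n,2n),
\]
whose fibre over $L$ consists of the subschemes of length $n$ of
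$S\cap L$.

If $S\cap L$ is finite, so is the fibre. This is clear when $L$ is a
line. When $L$ is a plane, $S\cap L$ lies in a complete intersection
of two conics. That is a Gorenstein scheme of length four, so it has
just one subscheme of length three for each of its points.

If $S\cap L$ is infinite, it equals $C$. Hence the only
positive-dimensional fibre is $C^{[n]}\cong\PP^n$. A line in it is a
pencil of degree $n$ on $C$, which sweeps out $C$ once and has $2n-2$
branch points. Its class is thus $\alpha=[C]-(n-1)\delta$, of square
$-(n+3)/2$. By Remark \ref{r:nef} we obtain the rows with
$q(\alpha)=-5/2$ and $-3$.

\subsection{The theta divisor}

Let $S$ be a quartic with $\Pic S=\Z h$. It contains no line, so the
span map $S^{[2]}\to\Gr(2,4)$ is finite, and the Pl\"ucker class $A$
is ample on $S^{[2]}$. The incidence variety
\[
\Theta=\{(\xi,C)\in S^{[2]}\times|h| \;:\; \xi\subset C\}
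\]
is the projectivization of the bundle of linear forms vanishing on
$\xi$, which has rank two and determinant $-A$. Hence
$K_\Theta=A-2H$, where $H$ is the hyperplane class of $|h|$.

The sixfold $M=M(0,h,-4)$ has Picard number two. It maps to $|h|$ by
taking supports, so $H$ is also a class on $M$. Consider the Abel map
$\Theta\to M$, which sends $(\xi,C)$ to the ideal sheaf
$I\subset\cO_C$ of $\xi$. Its scheme-theoretic fibre over $I$ is
$\PP\Hom(I,\cO_C)$ \cite[\S5]{AK}. As $\omega_C$ is very ample,
\[
\Hom(I,\cO_C)^*=H^1(I\otimes\omega_C)=H^1(\omega_C)=\CC .
\]
So $\Theta$ is embedded in $M$ as a divisor. Let $\alpha$ be the class
of a fibre of $\Theta\to S^{[2]}$. Then $H\cdot\alpha=1$ and
$\Theta\cdot\alpha=-2$. Thus $\alpha$ is primitive, and the effective
classes $H$ and $\Theta$ span $\Pic(M)_\Q$.

It follows that $\lambda=\Theta+2H$ is big, and positive on every
curve not contained in $\Theta$. By adjunction $\lambda|_\Theta=A$. So
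$\lambda$ is nef and vanishes exactly on the fibres of $\Theta$. By
Remark \ref{r:nef}, $\alpha$ is extremal, with $Z=\Theta$ and
$B=S^{[2]}$. This base differs from those of the four rows with $n=3$
already established, so $\alpha$ belongs to the remaining one,
$q(\alpha)=-2$. Theorem \ref{t:main} is proved. \qed

\begin{remark}\label{r:literal}
For a very general $M$ in this last orbit, $Z$ is not bimeromorphic to
a $\PP^1$-bundle over an actual Hilbert square $S^{[2]}$. The Hodge
structure $T=\alpha^\perp\subset H^2(M,\Q)$ is irreducible of rank
$22$. It embeds in $H^2(Z,\Q)$, because the symplectic form is nonzero
on a divisor. Such a bimeromorphism would therefore give
$T\cong H^2(S,\Q)$. A very general period lies on only one rational
quadric, so the two quadratic forms would be proportional. As the rank
is even, their discriminants would agree modulo squares. But up to
sign these are $2$ and $1$.
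\end{remark}

\section{Monodromy orbits}\label{s:mon}

\begin{lemma}\label{l:normal}
Let $\alpha$ be an MBM class, with $n\ge2$ arbitrary. Then
$\Teich^+_\alpha$ contains a Hilbert scheme $S^{[n]}$ such that
$\Pic S=\Z x$, the class $x$ is effective, and
\[
\alpha=x-b\delta,\qquad 0\le b\le n-1,\qquad
-2\le q(x)<\frac{b^2}{t}\le\frac{n-1}{2}.
\]
\end{lemma}

\begin{proof}
Identify the lattice with that of a Hilbert scheme, and write
$\alpha=y-b'\delta$ with $y$ in the K3 lattice. Write $b'=\pm b+jt$
with $0\le b\le t/2$. Then
\[
q(\alpha)+b^2/t=q(y)\mp2bj-j^2t
\]
is an even integer. Choose a K3 surface $S$ whose Picard group is
generated by a class $x$ of this square. By Theorem \ref{t:eichler} we
may assume that $\alpha=x-b\delta$ on $S^{[n]}$, for either choice of
the generator $x$. The upper bound for $q(x)$ says that $q(\alpha)<0$.

Suppose that $q(x)\le-4$. Then $S$ has no curves, and neither has
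$\Sym^nS$. So the class of any curve on $S^{[n]}$ is a positive
multiple of $\delta$. Take $\kappa\in\Pos(S^{[n]})$ orthogonal to the
negative definite plane $\langle x,e\rangle$. For small
$\varepsilon>0$ the class
\[
\kappa+\varepsilon\Bigl(\frac{b}{q(x)}\,x-e\Bigr)
\]
lies in the positive cone and is positive on $\delta$, so it is
K\"ahler. It is also orthogonal to $\alpha$, which contradicts Theorem
\ref{t:cone}.

Thus $q(x)\ge-2$, and by Riemann--Roch we can choose $x$ effective.
Then $\alpha$ is positive on the K\"ahler classes
$\omega-\varepsilon e$, for $\omega\in\Kah(S)$ and small
$\varepsilon>0$. Hence $S^{[n]}\in\Teich_\alpha^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
By the lemma, either $q(x)=-2$ and $0\le b\le n-1$, or $q(x)=0$ and
$1\le b\le n-1$. The pair $(q(x),b)$ determines the orbit, and
\[
q(\alpha)=q(x)-b^2/t,\qquad k=t/\gcd(b,t).
\]
For $n=2$ and $n=3$ these are the three, respectively five, rows of
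the table, and their squares are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:defo}]
For $n\le5$ the lemma gives $q(x)<2$. So $q(x)\le0$, and $S$ is not
projective. As $\Teich^+_\alpha$ is connected, this proves the first
assertion.

Let $n=2$. If $q(\alpha)=-5/2$, deform the quartic of Subsection
\ref{s:span} slightly, so that its Picard group becomes $\Z C$. The
class $\alpha$ stays extremal, and we get (a). If $q(\alpha)=-1/2$,
then $\alpha$ is conjugate to $\delta$, and any $S$ with negative
cyclic Picard group gives (c).

If $q(\alpha)=-2$, the lemma gives $\alpha=x=[C]$. This is the class
of the prime divisor $Z_C$, and also of its ruling. On nearby points
of $\Teich^+_\alpha$ with Picard number one, the divisor $Z$ has class
$\alpha$, because $Z\cdot\alpha=-2$ by adjunction. Any limit of these
divisors on $S^{[2]}$ is effective of class $[Z_C]$. It equals $Z_C$,
since a prime divisor of negative square is the only effective divisor
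in its class. This is (b).
\end{proof}

\end{document}
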